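\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\mathbf{e}_q}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\begin{document}

\title{\Large\textbf{A short martingale proof of Zhang's formulas for occupation times, drawdowns, and drawups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang computed the Laplace transform of the time that the drawdown of a one-dimensional diffusion spends above one level before it reaches a higher one. We derive this formula from It\^o's formula, one application of optional stopping, and the constancy of a Wronskian. The argument works for any bounded killing rate that depends measurably on the position and the running maximum. It also yields Zhang's other theorems, on the order of a drawdown and a drawup and on two further occupation times. Finally, it explains the identity in law that he found for Brownian motion with drift and the three-dimensional Bessel process.
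\end{abstract}

\section{Introduction}

Let $X$ be a regular diffusion on $I=(l,\infty)$ that solves
\[
\diff X_t=\mu(X_t)\,\diff t+\sigma(X_t)\,\diff B_t,\qquad X_0=x\in I,
\]
where $B$ is a Brownian motion, $\mu$ and $\sigma$ are continuous, and $\sigma$ does not vanish. The boundaries are natural or entrance, so $X$ stays in $I$ forever. The generator is $\LL f=\frac12\sigma^2f''+\mu f'$. Write
\[
\ol X_t=\sup_{u\le t}X_u,\qquad \ul X_t=\inf_{u\le t}X_u,\qquad Y=\ol X-X,\qquad \hat Y=X-\ul X .
\]
We call $Y$ the drawdown and $\hat Y$ the drawup. For $a,b>0$, let $\sigma_a$ be the first time $Y$ reaches $a$, and $\hat\sigma_b$ the first time $\hat Y$ reaches $b$.

Lehoczky \cite{Leh} found the joint law of $\sigma_a$ and $\ol X_{\sigma_a}$ by discretizing the values of the maximum. The order of $\sigma_a$ and $\hat\sigma_b$ was studied in \cite{PVH,ZH}. Zhang \cite{Z} treated that question on an exponential horizon and computed the laws of several occupation times of $Y$ and $\hat Y$. Later, Landriault, Li and Zhang \cite{LLZ} recovered Lehoczky's formula by squeezing difference quotients between two-sided exit transforms. Fitzsimmons \cite{F} and Salminen and Vallois \cite{SV} recovered it from the point process of excursions below the maximum. In these three papers the killing rate is constant or, in \cite[Section 3.3]{SV}, a function of $X$ alone. For an occupation time of $Y$ the rate has a jump that moves with $\ol X$.

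In this paper we give a short proof of what we regard as the main theorem of \cite{Z}, its Theorem 4.5 (all numbers refer to the arXiv version). That theorem, Theorem \ref{thm:main} below, gives the Laplace transform of
\[
C_y^a=\int_0^{\sigma_a}\ind_{\{Y_t>y\}}\,\diff t,\qquad 0<y<a.
\]
The original proof first obtains two-sided occupation formulas by a perturbation argument. It then splits the path at its last maximum before $\sigma_a$ by an enlargement of filtration, evaluates each piece by a further limit, and integrates against Lehoczky's law of the maximum. We use none of these steps, and no excursion measure. The other four theorems of \cite{Z} follow from the same lemma, and we prove them too.

The method is as follows. Given a function $v$, solve the killed equation $\LL f=k(\cdot,m)f$ for each frozen value $m$ of the maximum, and take the solution \emph{tangent} to $v$ at $m$. These solutions form a martingale, whatever $v$ is. Their value at $m-a$ is a Wronskian. Setting it equal to $1$ gives a first order linear equation for $v$, whose solution is Zhang's formula.

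Martingales of this type are classical. For $k=0$ they are those of Az\'ema and Yor \cite{AY}; see \cite{OY} for Borel data and the monotone class argument that we borrow, and \cite{CNP} for applications to drawdowns. For Brownian motion and constant $k$ they go back to Kennedy \cite{K}, and the introduction of \cite{SV} records their use for the law of $\sigma_a$. Tangency is a form of the normal reflection condition of optimal stopping \cite{P}, and for constant $k$ the first order equation appears in \cite{LLZ}. Our contribution is to observe that the tangent form needs no regularity in $m$, so that occupation times of $Y$ are no harder than $\sigma_a$ itself.

Section 2 constructs the martingale and stops it at $\sigma_a$. Section 3 treats the order of drawdowns and drawups, and Section 4 the occupation times. The proof of the main theorem consists of Sections 2 and 4.1 only. Section 5 deals with the identity in law. The Appendix checks some textbook facts on linear equations and proves the formula for an exponential horizon.

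\section{Preliminaries}

Let $\tau_z=\inf\{t\ge0:X_t=z\}$, and let $\ep$ be an independent exponential time of rate $q\ge0$, with $\mathbf e_0=\infty$. Fix a scale function $s$, with $s'=\exp(-\int 2\mu/\sigma^2)$, and put $\rho=2/(\sigma^2s')$, so that $\LL f=(f'/s')'/\rho$. We apply $\LL$ to $C^1$ functions whose derivative is locally absolutely continuous, and equations involving $\LL$ hold almost everywhere. Two integrations give Taylor's formula
\begin{equation}\label{taylor}
f(z)=f(n)+\frac{f'(n)}{s'(n)}\big(s(z)-s(n)\big)+\int_n^z\big(s(z)-s(w)\big)\LL f(w)\rho(w)\,\diff w .
\end{equation}
The following facts are standard; see the Appendix.

\begin{lem}\label{lem:ode}
Let $k\ge0$ be bounded and Borel on a compact interval $J\subset I$, and let $n\in J$.
\begin{enumerate}
\item[(i)] The equation $\LL f=kf$ has a unique solution with given $f(n)$ and $f'(n)$. If $k$, $n$ and these data are bounded Borel functions of an additional parameter, then $f$ and $f'$ are jointly Borel and bounded.
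\item[(ii)] If $f(n),f'(n)\ge0$, then $f$ and $f'/s'$ are nondecreasing to the right of $n$.
\item[(iii)] The Wronskian $(fg'-f'g)/s'$ of two solutions is constant.
\end{enumerate}
\end{lem}

For $q\ge0$, let $W_q(\cdot,n)$ be the solution of $\LL f=qf$ with $f(n)=0$ and $f'(n)=s'(n)$. Comparing initial data shows that this is the function used in \cite{Z}:
\begin{equation}\label{W}
W_0(z,n)=s(z)-s(n),\qquad W_q(z,n)=\frac{\phi_q^+(z)\phi_q^-(n)-\phi_q^+(n)\phi_q^-(z)}{w_q}\quad(q>0).
\end{equation}
Here $\phi_q^+$ and $\phi_q^-$ are the positive increasing and decreasing solutions of $\LL f=qf$, and $w_q=((\phi_q^+)'\phi_q^--\phi_q^+(\phi_q^-)')/s'$; see \cite[Chapter II]{BS}. As in \cite{Z}, we put $W_{q,1}(z,n)=\partial_zW_q(z,n)$ and $W_{q,2}(z,n)=\partial_n\partial_zW_q(z,n)$.

Now fix a bounded Borel function $k:I^2\to[0,\infty)$ and set
\[
K_t=\int_0^tk(X_u,\ol X_u)\,\diff u .
\]
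Let $J=[c_0,c]\subset I$ contain $x$ in its interior. The exit time $T=\tau_{c_0}\wedge\tau_c$ has finite mean, as for every regular diffusion \cite[Chapter VII, \S3]{RY}. The source term $j$ in the next lemma is zero in every application except Theorem \ref{thm:exp}.

\begin{lem}\label{lem:mart}
Let $v$ be Lipschitz on $[x,c]$, and let $v'$ be a bounded Borel version of its derivative. Let $V$ and $j$ be bounded Borel functions on $J\times[x,c]$ such that, for every $m$,
\[
\LL V(\cdot,m)=(kV-j)(\cdot,m),\qquad V(m,m)=v(m),\qquad \partial_zV(m,m)=v'(m).
\]
Then, for every stopping time $S\le T$,
\[
v(x)=\ex_x\Big\{\e^{-K_S}V(X_S,\ol X_S)+\int_0^S\e^{-K_t}j(X_t,\ol X_t)\,\diff t\Big\}.
\]
\end{lem}

\begin{proof}
All processes are stopped at $T$. For bounded Borel functions $h(m)$ and $g(z,m)$, put
\begin{align*}
U(z,m)&=\int_x^mh(u)s'(u)\,\diff u+h(m)\big(s(z)-s(m)\big)\\
&\qquad+\int_m^z\big(s(z)-s(w)\big)g(w,m)\rho(w)\,\diff w,\\
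N_t&=U(X_t,\ol X_t)-\int_0^tg(X_u,\ol X_u)\,\diff u .
\end{align*}
If $h$ and $g$ are polynomials, then $U$ is $C^{2,1}$, $\LL U(\cdot,m)=g(\cdot,m)$, and $\partial_mU(z,m)=0$ at $z=m$. Since $\ol X$ grows only when $X=\ol X$, It\^o's formula shows that $N$ is a martingale. Moreover, $N_t$ is linear in $(h,g)$, and converges boundedly when $(h,g)$ converges boundedly and pointwise. By the monotone class theorem, $N$ is a martingale for all bounded Borel $h$ and $g$.

Take $h=v'/s'$ and $g=kV-j$. Then $V=v(x)+U$, by \eqref{taylor} with $n=m$. The process $V(X,\ol X)$ is continuous, because $\ol X$ is locally constant while $X<\ol X$, and $|V(z,m)-v(m)|\le\mathrm{const}\cdot|z-m|$. The product rule gives
\[
\diff\big(\e^{-K_t}V(X_t,\ol X_t)\big)+\e^{-K_t}j(X_t,\ol X_t)\,\diff t=\e^{-K_t}\,\diff N_t .
\]
The resulting local martingale is dominated by a multiple of $1+T$, so optional stopping applies.
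\end{proof}

Let $x-a\in I$. For $m\ge x$, define $\psi_m$ by
\[
\LL\psi_m=k(\cdot,m)\psi_m,\qquad \psi_m(m-a)=0,\qquad \psi_m'(m-a)=s'(m-a).
\]
Lemma \ref{lem:ode}(ii) gives $\psi_m(m)\ge s(m)-s(m-a)>0$, so we may put
\[
G(m)=\exp\Big(-\int_x^m\frac{\psi_u'(u)}{\psi_u(u)}\,\diff u\Big).
\]

\begin{prop}\label{prop:key}
For $c>x$,
\begin{equation}\label{key}
\ex_x\{\e^{-K_{\tau_c}};\tau_c<\sigma_a\}=G(c),\qquad
\ex_x\{\e^{-K_{\sigma_a}};\sigma_a<\tau_c\}=\int_x^c\frac{s'(m)}{\psi_m(m)}\,G(m)\,\diff m .
\end{equation}
\end{prop}

\begin{proof}
For $\alpha\in\mathbb R$, the function
\[
v(m)=\frac1{G(m)}\Big(\alpha G(c)+\int_m^c\frac{s'(u)}{\psi_u(u)}\,G(u)\,\diff u\Big),\qquad x\le m\le c,
\]
has $v(c)=\alpha$. A bounded Borel version $v'$ of its derivative is defined by
\begin{equation}\label{first}
v(m)\psi_m'(m)-v'(m)\psi_m(m)=s'(m).
\end{equation}
Let $V(\cdot,m)$ be the solution of $\LL f=k(\cdot,m)f$ on $J=[x-a,c]$ with value $v(m)$ and slope $v'(m)$ at $m$. Its Wronskian with $\psi_m$ equals $1$ at $m$, by \eqref{first}, and equals $V(m-a,m)$ at $m-a$. Hence $V(m-a,m)=1$. Lemma \ref{lem:mart} with $j=0$ and $S=\sigma_a\wedge\tau_c\le T$ gives
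\begin{equation}\label{stopped}
v(x)=\ex_x\{\e^{-K_{\sigma_a}};\sigma_a<\tau_c\}+v(c)\,\ex_x\{\e^{-K_{\tau_c}};\tau_c<\sigma_a\}.
\end{equation}
Both sides are affine in $\alpha$, and comparing coefficients gives \eqref{key}.
\end{proof}

The proof uses only the levels in $[x-a,c]$, so it is valid on any open state interval that contains them. As $c\uparrow\infty$, the events $\{\sigma_a<\tau_c\}$ increase to $\{\sigma_a<\infty\}$. Therefore
\begin{equation}\label{keyinf}
\ex_x\{\e^{-K_{\sigma_a}};\sigma_a<\infty\}=\int_x^\infty\frac{s'(m)}{\psi_m(m)}\,G(m)\,\diff m .
\end{equation}

\section{Drawdowns and drawups}

In this section $k$ is a constant $q\ge0$, so $\psi_m=W_q(\cdot,m-a)$. Formulas \eqref{key} and \eqref{keyinf} become
\begin{align}
\pr_x(\tau_r<\sigma_a\wedge\ep)&=H_a(x,r):=\exp\Big(-\int_x^r\frac{W_{q,1}(w,w-a)}{W_q(w,w-a)}\,\diff w\Big),\quad r\ge x,\label{H}\\
\pr_x(\sigma_a<\ep)&=\int_x^\infty\frac{s'(m)}{W_q(m,m-a)}\,H_a(x,m)\,\diff m .\label{leh}
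\end{align}
For $n<x<r$ we also have
\begin{equation}\label{exit}
\pr_x(\tau_r<\tau_n\wedge\ep)=\frac{W_q(x,n)}{W_q(r,n)},\qquad
\frac{\partial}{\partial n}\frac{W_q(x,n)}{W_q(r,n)}=-\frac{s'(n)W_q(r,x)}{W_q^2(r,n)} .
\end{equation}
The first identity follows by stopping $\e^{-qt}W_q(X_t,n)$. For the second, use the antisymmetry of $W_q$ and evaluate the Wronskian of $W_q(\cdot,x)$ and $W_q(\cdot,r)$ at $x$.

Finally, $\sigma_a$ and $\hat\sigma_b$ cannot take the same finite value $t$. Otherwise $\ol X_t$ and $\ul X_t$ would both have been attained before $t$, and at the later of those two times $Y$ or $\hat Y$ would already equal $a+b$.

\subsection{The case $a\ge b$}

\begin{thm}[{\cite[Theorem 3.1]{Z}}]\label{thm:order}
Let $a\ge b>0$.
\begin{enumerate}
\item[(i)] Suppose $x-b\in I$. Almost surely on $\{\hat\sigma_a<\sigma_b\}$, we have $\hat\sigma_b<\sigma_b$ and $X_{\hat\sigma_b}=X_{\hat\sigma_a}-(a-b)\in(x,x+b)$. For $u$ in this interval,
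\[
\pr_x(\hat\sigma_a<\sigma_b\wedge\ep,\ X_{\hat\sigma_a}\in a-b+\diff u)=\frac{s'(u-b)W_q(u,x)}{W_q^2(u,u-b)}\,H_b(u,u+a-b)\,\diff u .
\]
\item[(ii)] Suppose $x-a\in I$. Almost surely on $\{\sigma_a<\hat\sigma_b\}$, we have $\sigma_b<\hat\sigma_b$ and $X_{\sigma_b}=X_{\sigma_a}+(a-b)\in(x-b,x)$. For $u$ in this interval,
\begin{multline*}
\pr_x(\sigma_a<\hat\sigma_b\wedge\ep,\ X_{\sigma_a}\in b-a+\diff u)\\
=\frac{s'(u+b)W_q(x,u)}{W_q^2(u+b,u)}\exp\Big(\int_{u+b-a}^u\frac{W_{q,1}(w,w+b)}{W_q(w,w+b)}\,\diff w\Big)\diff u .
\end{multline*}
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\eta$ be the first time that the range $\ol X-\ul X=Y+\hat Y$ equals $b$. At time $\eta$ the path reaches a new maximum or a new minimum, so $\eta=\sigma_b\wedge\hat\sigma_b$. On $\{\hat\sigma_b<\sigma_b\}$ it is a new maximum $u\in(x,x+b]$, and then $\eta=\tau_u$, $Y_\eta=0$ and $\ul X_\eta=u-b$. The value $u=x+b$ has probability zero, since $\pr_x(\tau_{x+b}<\tau_n)\to0$ as $n\uparrow x$ by \eqref{exit}.

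Put $\pi(\diff u)=\pr_x(\hat\sigma_b<\sigma_b\wedge\ep,\ X_\eta\in\diff u)$ and let $x<r<x+b$. The event $\{\tau_r<\sigma_b\}$ is the disjoint union of $\{\tau_r<\eta\}=\{\tau_r<\tau_{r-b}\}$ and $\{\eta\le\tau_r<\sigma_b\}$. By the strong Markov property at $\eta$,
\[
H_b(x,r)=\frac{W_q(x,r-b)}{W_q(r,r-b)}+\int_{(x,r]}H_b(u,r)\,\pi(\diff u).
\]
Division by $H_b(x,r)=H_b(x,u)H_b(u,r)$ yields
\[
\int_{(x,r]}\frac{\pi(\diff u)}{H_b(x,u)}=1-\frac{W_q(x,n)}{W_q(r,n)H_b(x,r)}\bigg|_{n=r-b}.
\]
The right side is $C^1$ in $r$. By \eqref{H}, the partial derivative $\partial_r[W_q(r,n)H_b(x,r)]$ vanishes at $n=r-b$. So only the derivative in $n$ contributes, and \eqref{exit} gives
\[
\pi(\diff r)=\frac{s'(r-b)W_q(r,x)}{W_q^2(r,r-b)}\,\diff r .
\]
This is the case $a=b$.

For $a>b$, the event $\{\hat\sigma_a<\sigma_b\}$ is contained in $\{\hat\sigma_b<\sigma_b\}$. On the latter, $X\ge\ol X-b\ge u-b$ between $\eta$ and $\sigma_b$, so the minimum stays at $u-b$. Thus $\hat\sigma_a<\sigma_b$ exactly when $\tau_{u+a-b}<\sigma_b$, and then $\hat\sigma_a=\tau_{u+a-b}$. The strong Markov property at $\eta$ supplies the factor $H_b(u,u+a-b)$.

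(ii) The proof of (i) uses only levels in $[x-b,x+a]$. It therefore applies to $-X$, for which $s(z)$ and $W_q(z,n)$ are replaced by $-s(-z)$ and $-W_q(-z,-n)$.
\end{proof}

\subsection{The case $b>a$}

\begin{thm}[{\cite[Theorem 3.4]{Z}}]\label{thm:order2}
Let $b>a>0$ and $x-a\in I$. Almost surely on $\{\hat\sigma_b<\sigma_a\}$, we have $X_{\hat\sigma_b}\in(x+b-a,x+b)$. For $u\in(x,x+a)$,
\begin{multline*}
\pr_x(\hat\sigma_b<\sigma_a<\ep,\ X_{\hat\sigma_b}\in b-a+\diff u)\\
=\frac{s'(u-a)W_q(u,x)}{W_q^2(u,u-a)}\,H_a(u,u+b-a)\,\pr_{u+b-a}(\sigma_a<\ep)\,\diff u,
\end{multline*}
where the last factor is given by \eqref{leh}. Subtracting the total mass of this measure from \eqref{leh} gives $\pr_x(\sigma_a<\hat\sigma_b\wedge\ep)$.
\end{thm}

\begin{proof}
Use Theorem \ref{thm:order}(i) with $a$ and $b$ interchanged. Its proof shows that $Y_{\hat\sigma_b}=0$ on $\{\hat\sigma_b<\sigma_a\}$, so the strong Markov property at $\hat\sigma_b$ gives the last factor. The final assertion holds because there are no ties.
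\end{proof}

\section{Occupation time formulas}

\subsection{Occupation time of the drawdown before $\sigma_a$}

Let $x-a\in I$ and $q\ge0$. For $m\ge x$ and $m-a<n\le m$, put
\[
\Theta(n,m)=\frac{\frac{s'(m)}{W_q(n,m-a)}}{1+\frac{s(m)-s(n)}{s'(n)}\frac{W_{q,1}(n,m-a)}{W_q(n,m-a)}},\qquad
\Lambda(n,m)=\frac{\frac{s'(m)}{s'(n)}\frac{W_{q,1}(n,m-a)}{W_q(n,m-a)}}{1+\frac{s(m)-s(n)}{s'(n)}\frac{W_{q,1}(n,m-a)}{W_q(n,m-a)}} .
\]
Here is the main theorem.

\begin{thm}[{\cite[Theorem 4.5]{Z}}]\label{thm:main}
If $0<y<a$, then
\[
\ex_x\{\e^{-qC_y^a};\sigma_a<\infty\}=\int_x^\infty\Theta(m-y,m)\exp\Big(-\int_x^m\Lambda(u-y,u)\,\diff u\Big)\diff m .
\]
\end{thm}

\begin{proof}
Take $k(z,m)=q\ind_{\{z<n\}}$ with $n=m-y$, so that $K_{\sigma_a}=qC_y^a$. Below $n$ we have $\psi_m=W_q(\cdot,m-a)$. Above $n$ we have $\LL\psi_m=0$, so by \eqref{taylor}
\[
\psi_m(z)=W_q(n,m-a)+\frac{W_{q,1}(n,m-a)}{s'(n)}\big(s(z)-s(n)\big),\qquad z\ge n .
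\]
Hence $s'(m)/\psi_m(m)=\Theta(n,m)$ and $\psi_m'(m)/\psi_m(m)=\Lambda(n,m)$, and the assertion is \eqref{keyinf}.
\end{proof}

\subsection{Occupation time of the drawup before $\sigma_a$}

We keep the notation above and define
\[
B_z^a=\int_0^{\sigma_a}\ind_{\{X_t<z\}}\,\diff t,\qquad D_y^a=\int_0^{\sigma_a}\ind_{\{\hat Y_t<y\}}\,\diff t,\qquad
\beta(z)=\ex_z\{\e^{-qB_z^a};\sigma_a<\infty\}.
\]

\begin{prop}\label{prop:B}
We have
\[
\beta(x)=\int_x^{x+a}\Theta(x,m)\,\e^{-\int_x^m\Lambda(x,u)\,\diff u}\,\diff m+\e^{-\int_x^{x+a}\Lambda(x,u)\,\diff u}\;\pr_{x+a}(\sigma_a<\infty),
\]
where the last probability is given by \eqref{leh} with $q=0$. Replacing that probability by $1$ gives $\ex_x\{\e^{-qB_x^a}\}$.
\end{prop}

\begin{proof}
Apply \eqref{key} with $k(z,m)=q\ind_{\{z<x\}}$ and $c=x+a$. The function $\psi_m$ is the one in the preceding proof, with $n=x$. Between $\tau_{x+a}$ and $\sigma_a$ the path does not go below $x$, so the strong Markov property at $\tau_{x+a}$ gives both formulas.
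\end{proof}

\begin{thm}[{\cite[Theorem 4.6]{Z}}]\label{thm:D}
If $q>0$ and $y\ge a$, then
\begin{multline*}
\ex_x\{\e^{-qD_y^a};\sigma_a<\infty\}=\pr_x(\sigma_a<\hat\sigma_y\wedge\ep)\\
+\int_x^{x+a}\frac{s'(u-a)W_q(u,x)}{W_q^2(u,u-a)}\,H_a(u,u+y-a)\,\beta(u+y-a)\,\diff u .
\end{multline*}
\end{thm}

\begin{proof}
As in \cite{Z}, we split the path at $\hat\sigma_y$. If $\sigma_a<\hat\sigma_y$, then $D_y^a=\sigma_a$, which gives the first term. If $\hat\sigma_y<\sigma_a$, let $z=X_{\hat\sigma_y}$. By the proof of Theorem \ref{thm:order}, $Y_{\hat\sigma_y}=0$ and the minimum stays at $z-y$ until $\sigma_a$. So $D_y^a$ is $\hat\sigma_y$ plus the value of $B_z^a$ for the shifted path. Now apply the strong Markov property and Theorem \ref{thm:order}(i).
\end{proof}

\begin{rmk}
This subsection corrects two details in the arXiv version of \cite{Z}. First, the integral term of its Proposition 4.3 differs from that of Proposition \ref{prop:B}. For standard Brownian motion and $q=0$, the formula printed there gives $\e^{-1}+\frac12$ instead of $1$. Second, its Theorem 4.6 has the restriction $\sigma_a<\infty$ on the left side only. The restriction is needed on both sides unless $\sigma_a$ is almost surely finite.
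\end{rmk}

\subsection{Occupation time of the drawdown before an exponential time}

Let $p,q,y>0$ and $x-y\in I$, and put $E_y^q=\int_0^{\ep}\ind_{\{Y_t>y\}}\,\diff t$. With $\kappa=(\phi_{q+p}^+)'/\phi_{q+p}^+$, define
\begin{align*}
P(m)&=W_{q,1}(m-y,m)+\kappa(m-y)\,W_q(m,m-y),\\
Q(m)&=W_{q,2}(m-y,m)+\kappa(m-y)\,W_{q,1}(m,m-y),
\end{align*}
and $F(m)=\exp\big(-\int_x^mQ(u)/P(u)\,\diff u\big)$.

\begin{thm}[{\cite[Theorem 4.7]{Z}}]\label{thm:exp}
We have
\[
\ex_x\{\e^{-pE_y^q}\}=1-F(\infty)-\frac p{q+p}\int_x^\infty\frac{s'(m)\kappa(m-y)}{P(m)}\,F(m)\,\diff m .
\]
Moreover, the term $F(\infty)$ is always zero.
\end{thm}

The proof repeats that of Proposition \ref{prop:key} with a source term, and is given in the Appendix.

\section{Examples}

Corollaries 6.2 and 6.3 of \cite{Z} obtain an identity in law by evaluating the integral in Theorem \ref{thm:main} in two models. Tangency shows what these models have in common.

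\begin{prop}\label{prop:law}
Let $0<y<a$, $b=a-y$ and $x-a\in I$, and assume $\pr_x(\sigma_a<\infty)=1$. Suppose that for each $q>0$ there is a solution $v$ of $\LL v=0$ on $I$, bounded on $[x,\infty)$, such that
\begin{equation}\label{harm}
v(n)W_{q,1}(n,n-b)-v'(n)W_q(n,n-b)=s'(n)\qquad\text{whenever }n-b\in I .
\end{equation}
Then $C_y^a$ and $\sigma_b$ have the same law under $\pr_x$, with Laplace transform $v(x)$.
\end{prop}

\begin{proof}
Let $k(z,m)=q\ind_{\{z<m-y\}}$, and let $V(\cdot,m)$ be the solution of $\LL f=k(\cdot,m)f$ tangent to $v$ at $m$. Since $\LL v=0$, it coincides with $v$ on $[m-y,m]$, so it is also tangent to $v$ at $n=m-y$. By \eqref{harm}, its Wronskian with $W_q(\cdot,n-b)$ on $[n-b,n]$ is $1$. Hence $V(m-a,m)=1$, and Lemma \ref{lem:mart} gives \eqref{stopped}. Letting $c\to\infty$, we obtain $v(x)=\ex_x\{\e^{-qC_y^a}\}$. The same argument with $k\equiv q$, $n=m$ and $b$ in place of $a$ gives $v(x)=\ex_x\{\e^{-q\sigma_b}\}$.
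\end{proof}

\begin{cor}
Let $X$ be a Brownian motion with drift, or a three-dimensional Bessel process started at $x>a$. Then $C_y^a$ and $\sigma_{a-y}$ have the same law.
\end{cor}

\begin{proof}
By \eqref{H} with $q=0$, $\sigma_a$ is almost surely finite if $\int_x^\infty s'(u)/(s(u)-s(u-a))\,\diff u=\infty$. The integrand is a positive constant in the first model. In the second, $s(u)=-1/u$ and the integrand is $(u-a)/(au)$.

For Brownian motion with drift, translation invariance shows that $W_{q,1}(n,n-b)/s'(n)$ does not depend on $n$, so a constant $v$ satisfies \eqref{harm}. For the Bessel process, $W_q(z,n)=\sinh(\nu(z-n))/(\nu zn)$ with $\nu=\sqrt{2q}$. Substitution shows that \eqref{harm} holds for
\[
v(n)=\frac1{\cosh\nu b}\Big(1-\frac{b-\nu^{-1}\tanh\nu b}{n}\Big),
\]
which is affine in $s$ and bounded on $[x,\infty)$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:ode}]
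By \eqref{taylor}, the initial value problem is a Volterra equation with a bounded kernel. The $i$th term of its Picard series is at most $C^{i+1}/i!$ in absolute value, where $C$ depends only on $J$ and on bounds for $k$ and the data. The same estimate gives uniqueness. Each term is jointly Borel by Fubini's theorem, and is nonnegative to the right of $n$ when the data are nonnegative. Together with
\[
\frac{f'(z)}{s'(z)}=\frac{f'(n)}{s'(n)}+\int_n^zk(w)f(w)\rho(w)\,\diff w,
\]
this proves (i) and (ii). For (iii), the Wronskian is absolutely continuous with derivative $\rho\,(f\LL g-g\LL f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Write $n=m-y$ and $\theta=p/(q+p)$. Take $j(z,m)=p\ind_{\{z<n\}}$ and $k=q+j$. Differentiating $\exp(-p\int_0^t\ind_{\{Y_u>y\}}\diff u)$ in $t$ and integrating over $[0,\ep]$, we find
\begin{equation}\label{resolvent}
1-\ex_x\{\e^{-pE_y^q}\}=\ex_x\Big\{\int_0^\infty\e^{-K_t}j(X_t,\ol X_t)\,\diff t\Big\}.
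\end{equation}
By \eqref{W}, the function $W_{q,1}(n,\cdot)$ solves $\LL f=qf$ with value $s'(n)$ and slope $0$ at $n$. Hence
\begin{align*}
\varphi_m(z)&=\begin{cases}s'(n)\,\phi_{q+p}^+(z)/\phi_{q+p}^+(n),&z\le n,\\ W_{q,1}(n,z)+\kappa(n)W_q(z,n),&z\ge n,\end{cases}\\
\chi_m(z)&=\begin{cases}\theta,&z\le n,\\ \theta\,W_{q,1}(n,z)/s'(n),&z\ge n,\end{cases}
\end{align*}
are $C^1$ and satisfy $\LL\varphi_m=k\varphi_m$ and $\LL\chi_m=k\chi_m-j$. We have $\varphi_m'(m)=Q(m)$, and $\varphi_m(m)=P(m)\ge s'(n)$ by Lemma \ref{lem:ode}(ii). On $[n,m]$ both functions solve $\LL f=qf$, and evaluating their Wronskian at $n$ gives
\begin{equation}\label{wr}
\chi_m(m)Q(m)-\chi_m'(m)P(m)=\theta\kappa(n)s'(m).
\end{equation}

For $c>x$ and $\alpha\in\mathbb R$, put
\begin{align*}
v(m)&=\frac1{F(m)}\Big(\alpha F(c)+\theta\int_m^c\frac{s'(u)\kappa(u-y)}{P(u)}\,F(u)\,\diff u\Big),\\
V(z,m)&=\chi_m(z)+\frac{v(m)-\chi_m(m)}{P(m)}\,\varphi_m(z).
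\end{align*}
Then $V(m,m)=v(m)$, and \eqref{wr} gives
\[
\partial_zV(m,m)=\frac{v(m)Q(m)-\theta\kappa(n)s'(m)}{P(m)}=v'(m).
\]
Since $\phi_{q+p}^+$ is positive and increasing, $V$ is bounded on $(l,c]\times[x,c]$. Apply Lemma \ref{lem:mart} with $S=\tau_{c_0}\wedge\tau_c$ and let $c_0\downarrow l$. The contribution of an exit at $c_0$ tends to zero, because $K_t\ge qt$ and $\tau_{c_0}\to\infty$. Thus
\[
v(x)=\alpha\,\ex_x\{\e^{-K_{\tau_c}};\tau_c<\infty\}+\ex_x\Big\{\int_0^{\tau_c}\e^{-K_t}j(X_t,\ol X_t)\,\diff t\Big\}.
\]
The coefficients of $\alpha$ show that $F(c)\le\ex_x\{\e^{-q\tau_c}\}$. Since $\tau_c\to\infty$ as $c\to\infty$, it follows that $F(\infty)=0$. Taking $\alpha=0$, letting $c\to\infty$ and using \eqref{resolvent} completes the proof.
\end{proof}

\end{document}
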